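\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\CI}{\mathbf C}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\abs}[1]{|#1|}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}

\title[Uniform isoperimetry, ends, and the first $\ell^2$-Betti number]
{Uniform isoperimetry, ends, and the first $\ell^2$-Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

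\begin{document}

\begin{abstract}
The inequality $h(\G)\geq 2\beta_1(\G)$ of Lyons, Pichot and Vassout, between the uniform isoperimetric constant and the first $\ell^2$-Betti number of a finitely generated group, is improved to
\[
h(\G)\geq 2\sqrt{\beta_1(\G)\,(\beta_1(\G)+2)}
\]
for every one-ended group without analytic zero divisors, for instance every one-ended left-orderable group. When $\beta_1(\G)>0$, equality characterizes the fundamental groups of closed hyperbolic surfaces.

We also prove a sharp inequality for all one-ended groups with $\beta_1(\G)\geq1$, with or without torsion, in terms of the infimal von Neumann rank of a non-zero element of $\CI\G$. For groups without analytic zero divisors and with any number of ends, we obtain a sharp bound together with its cases of equality, and we determine when $h(\G)=2\beta_1(\G)$.
\end{abstract}

\maketitle

\section{Introduction}

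The uniform isoperimetric constant $h(\G)$ of a finitely generated group $\G$ is the infimum of $\abs{\del A}/\abs A$ over all Cayley graphs of $\G$ and all non-empty finite sets $A$ of vertices, where $\del A$ is the edge boundary. A lower bound for $h(\G)$ has to deal with all finite generating sets at once. This paper is about the best such bound in terms of the first $\ell^2$-Betti number $\beta=\beta_1(\G)$.

Lyons, Pichot and Vassout \cite{LPV}, using Gaboriau's inequality \cite{Gab02} for the first step, proved that
\begin{equation}\label{lpv}
2\beta_1(\G)\leq 2C(R)-2\leq h(R)\leq h(\G).
\end{equation}
Here $R$ is the orbit relation of a free ergodic probability-preserving action of $\G$, $C(R)$ is its cost and $h(R)$ its isoperimetric constant. Pichot and Vassout \cite{PV} then showed that the middle inequality is an equality, and the recent example of a group without fixed price \cite{OAI} shows that the first one can be strict. For the two outer terms, the bound $h(\G)\geq2\beta$ has, to our knowledge, not been improved. It is attained by free groups.

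Our main theorem is that for one-ended groups the extremal role passes to the surface groups. Say that $\G$ has \emph{no analytic zero divisors} if $\xi*a\neq0$ for all non-zero $\xi\in\ell^2\G$ and $a\in\CI\G$. For a one-ended group with this property we prove that
\begin{equation}\label{sharp}
h(\G)\geq 2\sqrt{\beta(\beta+2)},
\end{equation}
and that, when $\beta>0$, \emph{equality holds if and only if $\G$ is the fundamental group of a closed hyperbolic surface} (Theorems \ref{main} and \ref{rigid}, Example \ref{tilings}). So \eqref{sharp} is optimal for every integer $\beta$. The hypothesis holds for left-orderable groups \cite{Lin92} and for torsion-free groups satisfying the strong Atiyah conjecture over $\CI$. By the recent preprint \cite{Hyp}, it holds for all torsion-free subgroups of hyperbolic groups.

For an arbitrary group, let $\theta\in[0,1]$ be the infimum of the von Neumann ranks of the non-zero elements of $\CI\G$. The hypothesis above says that $\theta=1$. We show that \emph{every} one-ended group with $\beta\geq1$ satisfies
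\begin{equation}\label{general}
h(\G)\geq 2\sqrt{\frac{\beta(\beta+\theta)(\beta+1+\theta)}{\beta+1}}.
\end{equation}
This is the bound of \cite{LPV} for $\theta=0$ and is \eqref{sharp} for $\theta=1$. For each integer $p\geq1$ it is an equality for infinitely many groups with $\theta=1/p$. Letting $p\to\infty$ shows that the gain over $2\beta$ has to depend on a parameter of this kind. Note also that the gain is invisible to the measured invariants in \eqref{lpv}, since free actions of surface groups have cost $\beta+1$ \cite{Gab00}.

We begin in Section \ref{first} with a weaker inequality, obtained by running the trace argument of Cheeger and Gromov \cite{CG} and of \cite{LPV} one generator at a time. It settles the Cayley graphs whose cycle space is large. For the others we prove in Section \ref{optimal} an uncertainty principle for finite-dimensional spaces of cycles, and use it to compare a finite set with its own translates. The scalar prototype is the inequality between rank and support in a group algebra (see \cite{Mesh}). The proof adapts to von Neumann dimension the isotropic position of Barthe \cite{Barthe} and Forster \cite{Forster}; rescaling as a way of bounding ranks appears in \cite{BDWY}.

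The case of equality occupies Section \ref{equality}. There the uncertainty principle is applied to infinite subtrees of the Cayley graph. It produces line patterns in free subgroups, in the sense of \cite{CM}, from which we assemble a surface. In Section \ref{consequences} we remove the assumption of one end when $\theta=1$. In particular, such a group satisfies $h(\G)=2\beta$ exactly when it is the free product of a free group and an infinite group with $h=0$. We do not know whether $\theta=1$ can be weakened to torsion-freeness; see Remark \ref{open}.

\section{A first improvement for Cayley graphs without bridges}\label{first}

In this section we fix the notation and obtain a bound that suffices when there are many cycles.

Let $\G$ be infinite and finitely generated. A generating set $S$ is always finite, and contains neither $1$ nor two distinct mutually inverse elements. The Cayley graph $Y$ is the simple graph whose \emph{$s$-edges} are the pairs $\{g,gs\}$. Put $n_s=1/2$ if $s^2=1$ and $n_s=1$ otherwise, $n(T)=\sum_{s\in T}n_s$ for $T\subset S$, and $n=n(S)$. Thus $Y$ has degree $2n$. We shall use the standard fact that a one-ended Cayley graph has no cut vertex and no bridge.

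A \emph{chain} is an antisymmetric complex function on oriented edges, and $\ell^2(\Omega)$ is the space of square-summable chains supported on a set $\Omega$ of edges. Let $Z$ be the space of finitely supported cycles and put $\e=\dim_\G\overline Z$. The space $Z^\perp$ consists of the square-summable gradients of functions on $\G$ and has dimension $\beta+1$ (see \cite{LPV,Luck}). Hence
\[
n=\beta+1+\e .
\]

\begin{definition}
We set $\theta=\theta(\G)=\inf\{\dim_\G\overline{\CI\G\, a}\,;\ 0\neq a\in\CI\G\}$, the closure being taken in $\ell^2\G$.
\end{definition}

A subgroup of finite order $p$ forces $\theta\leq1/p$. So the condition $\theta=1$ implies that $\G$ is torsion-free. It passes to subgroups.

\begin{lemma}\label{theta}
\begin{enumerate}
\item The closure of a non-zero $\G$-invariant space of finitely supported chains has dimension at least $\theta$.
\item Let $Z'\subset Z$ be non-zero and invariant. If $\e<2\theta$, then $Z'_{|\Omega}=Z_{|\Omega}$ for every finite set $\Omega$ of edges. If $\e=\theta$, then $Z'$ is dense in $\overline Z$.
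\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply the bounded equivariant map $z\mapsto\sum_g z(g,gs)\,g$ for a suitable $s$. The last assertion of (2) follows. Now let $\omega\in\ell^2(\Omega)$ be orthogonal to $Z'$. The bounded equivariant map $z\mapsto\sum_g\langle z,g\omega\rangle g$ sends $Z$ into $\CI\G$ and kills $Z'$. The closure of its image has dimension at most $\e-\theta<\theta$, so the image is zero and $\omega\perp Z$.
\end{proof}

In particular, if $\e<2\theta$ and $Y$ has no bridge, then \emph{every non-zero cycle involves every generator}.

We identify a set of vertices with the subgraph it induces. For a non-empty finite set $A$, let $V=\abs A$, let $E_s$ be the number of its $s$-edges and $E=\sum E_s$, so that $\abs{\del A}=2nV-2E$. If $A$ is connected, its cycle space has dimension $b=E-V+1$. Let $\iota=1$ if $\G$ is torsion-free and $\iota=0$ otherwise. We shall bound from below the quantity
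\[
y(A)=\frac{\abs{\del A}-2\iota}{2V}=n-\frac{E+\iota}{V},
\]
which is at most $\abs{\del A}/2\abs A$. The correction $\iota$ is needed only for free products. In the torsion-free case $\abs{\del A}\geq2n$, since each coset of $\langle s\rangle$ meeting $A$ contains two edges of $\del A$. So $y(A)\geq0$ in all cases. Some connected component $A'$ of $A$ has $y(A')\leq y(A)$.

\begin{theorem}\label{weak}
Suppose that $\beta>0$ and that $Y$ has no bridge. Put $\tau=0$ if $\G$ is torsion-free and $\tau=1/3$ otherwise. Then $y(A)\geq\kappa\beta$ for all $A$, where
\[
\kappa=1+\min\Big\{\frac{\e}{\beta+1},\ \frac{\theta}{\beta+\tau}\Big\}.
\]
\end{theorem}

\begin{proof}
For $T\subset S$, let $\mathcal B_T$ be the space of elements of $Z^\perp$ that vanish on the $T$-edges, and let $\sigma(T)=\dim_\G\mathcal B_T$. We first check that
\begin{equation}\label{kappa}
n(S\setminus T)\geq\kappa\,\sigma(T).
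\end{equation}
Let $q\leq\infty$ be the order of $\langle T\rangle$. The gradients of $\ell^2$-functions, restricted to the $T$-edges, have a closure of dimension $1-1/q$. Hence $\sigma(T)\leq\beta+1/q$. If $q\leq2$, then $n(S\setminus T)=\beta+1/q+\e$, and \eqref{kappa} follows. If $T=S$, both sides vanish. In the remaining case $1/q\leq\tau$. Among the chains supported on the $(S\setminus T)$-edges, $\mathcal B_T$ is the orthogonal complement of the restriction of $Z$, and this restriction is non-zero as there is no bridge. Lemma \ref{theta} gives $n(S\setminus T)\geq\sigma(T)+\theta$, whence \eqref{kappa}.

Put $x_s=E_s/(n_sV)\in[0,1]$. List the generators as $s_1,s_2,\dots$ by decreasing $x_s$, and let $T_i=\{s_1,\dots,s_i\}$. The closure of the restriction of $\mathcal B_{T_{i-1}}$ to the $s_i$-edges has dimension $p_i=\sigma(T_{i-1})-\sigma(T_i)$. The orthogonal projection onto it therefore has diagonal entries $p_i/n_{s_i}$. The compression of this projection to the $s_i$-edges of $A$ has norm at most $1$ and trace $p_ix_{s_i}V$, so its rank is at least $p_ix_{s_i}V$. These ranks add up along the filtration $(\mathcal B_{T_i})$, while the gradients on $A$ form a space of dimension at most $V-1$. With $T(t)=\{s\,;\,x_s>t\}$ we get
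\[
\int_0^1\big(\beta+1-\sigma(T(t))\big)\,dt=\sum_ip_ix_{s_i}\leq1-\frac1V .
\]
By \eqref{kappa},
\[
\frac{\abs{\del A}}{2V}=\sum_sn_s(1-x_s)=\int_0^1n(S\setminus T(t))\,dt\geq\kappa\Big(\beta+\frac1V\Big)\geq\kappa\beta+\frac1V.\qedhere
\]
\end{proof}

Let $\Phi(\beta,\theta)$ denote the square root in \eqref{general}.

\begin{corollary}\label{many}
Suppose that $Y$ has no bridge and that $\e\geq2\theta$.
\begin{enumerate}
\item If $\beta\geq1$, then $y(A)\geq\Phi(\beta,\theta)$.
\item If $\theta=1$, then $y(A)\geq\beta+1$ for $\beta\geq1$, and $y(A)\geq\max\{1,4\beta/(\beta+1)\}$ for $0<\beta<1$. Both bounds are strictly larger than $\sqrt{\beta(\beta+2)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Comparing geometric and arithmetic means, we have $\Phi(\beta,\theta)\leq\beta(1+\theta a)$ with $a=\frac12(\frac1\beta+\frac1{\beta+1})$. For $\beta\geq1$, this $a$ is at most $1/(\beta+\frac13)$ and at most $2/(\beta+1)$.

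(2) Theorem \ref{weak} gives $y(A)\geq\min\{n\beta/(\beta+1),\beta+1\}$, where $n\geq\beta+3$ is an integer. This yields the bounds $\beta+1$ and $4\beta/(\beta+1)$ in their respective ranges. To see that $y(A)\geq1$ we find a free pair of generators, in the spirit of Peterson and Thom \cite{PT}. Fix $s\in S$. As $\dim_\G Z^\perp>1$, some non-zero $\omega\in Z^\perp$ vanishes on the $s$-edges. Choose $t$ such that $\omega$ does not vanish on the $t$-edges. If there were a cycle made of $s$-edges and $t$-edges, the translates of its $t$-part would be orthogonal to $\omega$, although they span a dense subspace of the chains on the $t$-edges. So these edges form a forest, $E_s+E_t\leq V-1$, and $\abs{\del A}\geq2V+2$.

Finally $\beta(\beta+2)<1$ for $\beta\leq2/5$, and $(\beta+2)(\beta+1)^2<16\beta$ on $[2/5,1]$ by convexity.
\end{proof}

\section{The optimal inequality {\em via} an uncertainty principle}\label{optimal}

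In this section we treat the Cayley graphs with $\e<2\theta$ and prove \eqref{sharp} and \eqref{general}. The subgroup $\Lambda$ in the next statement will be trivial until Section \ref{equality}.

\begin{theorem}\label{unc}
Suppose that $\e<2\theta$. Let $L\subset Z$ be a finite-dimensional subspace, $\Lambda$ a subgroup of $\G$, and $\Omega$ a finite union of $\Lambda$-orbits of edges. If $\Lambda$ is trivial, or if $\e=\theta$, then
\[
\dim L\cdot\dim_\Lambda\overline{Z_{|\Omega}}\ \leq\ \e\sum_{g\in\Lambda\backslash\G}\dim\,(gL)_{|\Omega}.
\]
\end{theorem}

\begin{proof}
We assume $L\neq0$. For $0\neq L'\subset L$, let $\delta(L')\leq\e$ be the $\G$-dimension of the closed span of $\G L'$. As a rank, $\delta$ is lower semicontinuous on the Grassmannians of $L$. Choose $L'$ minimizing $\delta(L')/\dim L'$, and of least dimension among the minimizers. Write $l=\dim L'$ and $\delta=\delta(L')$, so that $\delta/l\leq\e/\dim L$.

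For a square-summable chain $\xi$, let $J\xi(g)$ be the orthogonal projection of $g^{-1}\xi$ onto $L'$. Then $J$ is a bounded equivariant map into $\ell^2(\G;L')$, and the closure $\cV$ of its range has dimension $\delta$. Operators on $L'$ act pointwise on $\ell^2(\G;L')$.

\begin{lemma}\label{balance}
There is a positive invertible operator $G$ on $L'$ such that the orthogonal projection onto $G^{1/2}\cV$ has all its diagonal blocks equal to $(\delta/l)\,\mathrm{Id}_{L'}$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection onto $\cV$ and $\Tr$ the von Neumann trace. For a traceless self-adjoint operator $X$ on $L'$, the operator $\Pi e^X\Pi$ is positive and invertible on $\cV$. Put $f(X)=\Tr\log(\Pi e^X\Pi)_{|\cV}$. We claim that the continuous function $f$ attains its minimum.

Let $Q$ be an orthogonal projection in $L'$ of rank $k$, with $0<k<l$. The rank of $\Pi Q\Pi$ is that of $QJ$, namely $\delta(QL')$, and this exceeds $k\delta/l$ by the choice of $L'$. So for small $\eta>0$,
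\[
\Tr\mathbf 1_{(\eta,\infty)}(\Pi Q\Pi)>k\delta/l+\eta .
\]
This condition is open in $Q$. By compactness a single $\eta<\min\{1,\delta/l\}$ serves for all $Q$.

Let $x_1\geq\dots\geq x_l$ be the eigenvalues of $X$, and $Q_k$ the projection onto the first $k$ eigenvectors. Let $\mu_t$, for $0\leq t<\delta$, be the decreasing eigenvalue function of $\Pi e^X\Pi$ on $\cV$. From $e^X\geq e^{x_k}Q_k$ we get $\mu_t\geq\eta e^{x_k}$ whenever $k<l$ and $t<k\delta/l+\eta$. Also $\mu_t\geq e^{x_l}$ for all $t$. Since $\sum x_k=0$,
\[
f(X)=\int_0^\delta\log\mu_t\,dt\geq\delta\log\eta+\eta(x_1-x_l),
\]
which proves the claim.

Let $G=e^X$ at a minimum. The projection onto $G^{1/2}\cV$ is $\Pi'=G^{1/2}(\Pi G\Pi)^{-1}\Pi G^{1/2}$, the inverse being taken on $\cV$. Differentiating along the curves $G^{1/2}e^{tX'}G^{1/2}$ gives $\Tr(\Pi'X')=0$ for every traceless self-adjoint $X'$. So the diagonal block of $\Pi'$ is scalar, and its trace is $\delta$.
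\end{proof}

\noindent\textit{End of the proof of Theorem \ref{unc}.} By Lemma \ref{theta}, the kernel of $J$ on $\ell^2(\Omega)$ is the orthogonal complement of $Z_{|\Omega}$. So the closure $\cV_\Omega$ of $G^{1/2}J\ell^2(\Omega)$ has the same $\Lambda$-dimension as $\overline{Z_{|\Omega}}$. The values at $g$ of the elements of $\cV_\Omega$ form a subspace $L_g\subset L'$ of dimension $\dim(gL')_{|\Omega}$, which depends only on $\Lambda g$. Let $\Pi''$ be the projection onto $\bigoplus_gL_g$. The projection onto $\cV_\Omega$ is dominated by $\Pi''\Pi'\Pi''$. Taking $\Lambda$-traces and using Lemma \ref{balance},
\[
\dim_\Lambda\cV_\Omega\leq\frac\delta l\sum_{g\in\Lambda\backslash\G}\dim L_g\leq\frac{\e}{\dim L}\sum_{g\in\Lambda\backslash\G}\dim\,(gL)_{|\Omega}.\qedhere
\]
\end{proof}

We shall always take for $L$ the cycle space of a finite connected set $A$, and for $\Omega$ the set $\Omega(K)$ of edges with an endpoint in some $K\subset\G$. An element of $(gL)_{|\Omega(K)}$ has zero divergence at each vertex of $K\cap gA$. As $gA$ is connected, these conditions are independent unless $gA\subset K$, in which case they satisfy one relation. Therefore
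\begin{equation}\label{count}
\dim\,(gL)_{|\Omega(K)}\leq\#\{\text{edges of $gA$ in }\Omega(K)\}-\abs{K\cap gA}+\mathbf 1_{gA\subset K}.
\end{equation}

Call a finite set \emph{simple} if both it and its complement are connected. In a one-ended graph it suffices to bound $y$ on simple sets: pass to a suitable component of $A$, then add the finite components of its complement. Neither step increases $y$.

\begin{proposition}\label{few}
Suppose that $\G$ is one-ended and that $\e<2\theta$. Let $A$ be simple, with $b>0$. Then
\[
\frac{\beta+1}{n}\,y(A)^2\geq(n-1)\beta+\frac{\e\Delta}{V^2},
\qquad\text{where}\quad
\Delta=\sum_s\frac{E_s^2}{n_s}-\frac{E^2}n\geq0 .
\]
\end{proposition}

\begin{proof}
The sign of $\Delta$ comes from the Cauchy--Schwarz inequality. Take $K=A$. Since the complement of $A$ is connected, $Z_{|\Omega(A)}$ is the cycle space of the graph obtained by collapsing this complement to a point. Its dimension is
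\[
u=\abs{\Omega(A)}-V=(2n-1)V-E.
\]
The number of edges of $gA$ in $\Omega(A)$ is the sum of the degrees in $gA$ of the vertices of $A\cap gA$, minus the number of edges common to $A$ and $gA$. Exactly $1/n_s$ elements of $\G$ carry one given $s$-edge to another. Summing \eqref{count} over $g$ and applying Theorem \ref{unc}, we get
\[
bu\leq\e\Big(2VE-\frac{E^2}n-\Delta-V^2+N\Big),
\]
where $N\leq V$ is the order of the stabilizer of $A$. It follows that $E'=E+\iota$ satisfies
\[
(E'-V)\big((2n-1)V-E'\big)\leq\e\Big(2VE'-\frac{E'^2}n-\Delta-V^2\Big).
\]
Indeed, if $\iota=0$, the left side is $bu-u$, and $u\geq(n-1)V\geq\e N$. If $\iota=1$, the left side is $bu-b$, we have $N=1$, and passing from $E$ to $E'$ increases $2VE-E^2/n$ by $(\abs{\del A}-1)/n\geq1$.

Substituting $E'=(n-y)V$, where $y=y(A)$, we find
\[
(n-1)^2-y^2\leq\e\Big(n-1-\frac{y^2}n-\frac\Delta{V^2}\Big).
\]
This is the assertion, because $n-\e=\beta+1$.
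\end{proof}

\begin{theorem}\label{main}
Let $\G$ be a finitely generated one-ended group with $\beta\geq1$ or $\theta=1$. Then $y(A)\geq\Phi(\beta,\theta)$ for all $S$ and $A$. In particular,
\[
h(\G)\geq2\sqrt{\frac{\beta(\beta+\theta)(\beta+1+\theta)}{\beta+1}},
\]
and $h(\G)\geq2\sqrt{\beta(\beta+2)}$ if $\G$ has no analytic zero divisors.
\end{theorem}

\begin{proof}
We may assume that $\beta>0$, that $A$ is simple and, by Corollary \ref{many}, that $\e<2\theta$. Then $y(A)^2\geq n(n-1)\beta/(\beta+1)$. This follows from Proposition \ref{few} if $b>0$, and from $y(A)\geq n-1\geq\beta$ if $b=0$. Finally $n\geq\beta+1+\theta$ by Lemma \ref{theta}.
\end{proof}

\section{The case of equality}\label{equality}

In this section we show that only surface groups attain the bound \eqref{sharp}.

\begin{theorem}\label{rigid}
Let $\G$ be finitely generated and one-ended, with $\theta=1$ and $\beta>0$. Suppose that the infimum of $y(A)$ over all $S$ and $A$ is $\sqrt{\beta(\beta+2)}$, as is the case when $h(\G)=2\sqrt{\beta(\beta+2)}$. Then $\G$ is the fundamental group of a closed surface of Euler characteristic $-\beta$.
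\end{theorem}

\subsection{Nearly optimal sets}
Take a sequence of pairs $(S,A)$, with $A$ simple, along which $y(A)$ tends to $y_0=\sqrt{\beta(\beta+2)}$. By Corollary \ref{many}, eventually $1\leq\e<2$, so $n$ is the unique integer in $[\beta+2,\beta+3)$. Moreover $b=(n-1-y(A))V$ is eventually positive. Proposition \ref{few} then forces
\[
n=\beta+2\geq3,\qquad\e=1,
\]
and $\Delta/V^2\to0$. As $\Delta=\sum_s(E_s-E/n)^2$, we obtain
\[
\limsup\ \max_s\frac{E_s}b\leq\frac{n-y_0}{n(n-1-y_0)}=1+\sqrt{\frac\beta{\beta+2}}.
\]
Since $(\beta+\frac12)^2<\beta(\beta+2)$, we can fix, for the rest of the section, one pair $(S,A)$ with $n=\beta+2$, $b>0$ and
\begin{equation}\label{dense}
E_s<(1+c)\,b\quad\text{for all }s\in S,\qquad\text{where }c=\frac\beta{\beta+\frac12}<1 .
\end{equation}

\subsection{Ranks}
For a $\CI\Lambda$-module $N$, let $\rk_\Lambda N$ be the dimension of $\cN\Lambda\otimes_{\CI\Lambda}N$ over the group von Neumann algebra $\cN\Lambda$. This rank is additive on direct sums, does not increase under quotients, and is preserved by induction. Moreover $\rk_\Lambda(\CI\Lambda^k/N')=k-\dim_\Lambda\overline{N'}$ for a submodule $N'$ \cite[Chapter 6]{Luck}. For a set $X$, let $I(X)$ be the space of finite linear combinations of points of $X$ with coefficient sum zero.

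Let $H$ be a free group with a bi-invariant order, and $\cM$ the Malcev--Neumann division ring of series $\sum_{g\in H}a_gg$ with well-ordered support. For every finitely generated $\CI H$-module $N$,
\begin{equation}\label{MN}
\rk_HN=\dim_\cM(\cM\otimes_{\CI H}N).
\end{equation}
Indeed, $\rk_H$ is the rank over Linnell's division ring \cite{Lin93}. That ring is isomorphic to the division closure of $\CI H$ in $\cM$, by Hughes's uniqueness theorem \cite{Hughes} (see also \cite{JL}). If $H'$ has finite index in $H$ and $\cM'\subset\cM$ is the ring of series supported on $H'$, then $\cM\otimes_{\CI H}N=\cM'\otimes_{\CI H'}N$.

\subsection{The complement of a free subgroup}
Fix $r\in S$ and let $H=H_r$ be generated by $S\setminus\{r\}$. Every cycle involves $r$, so $H$ is free of rank $\beta+1\geq2$ on these generators. As $\G$ is not free, $r\notin H$. Thus $H$ induces a tree in $Y$.

Let $\cP$ be the set of components of $Y\setminus H$. The \emph{feet} of $P\in\cP$ are its neighbours in $H$, and its \emph{hull} is the subtree they span. Each edge of $H$ lies in some hull, since it is not a bridge. The edges leaving $H$ form two $H$-orbits. So $\cP$ has at most two orbits, and the stabilizer $H_P$ has at most two orbits of feet of $P$. Each $P$ contains a coset of $H$, so it has infinitely many feet, because $Y$ has one end. Hence $H_P\neq1$.

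Put $W=\cM\otimes_{\CI H}I(\cP)$. Let $H'\subset H$ have finite index $d$, and let $D$ be a union of $pd$ orbits of $H'$ on the edges of $H$. We write $W_D\subset W$ for the $\cM'$-span of the differences $P-P'$ such that some edge of $D$ lies in both hulls.

\begin{lemma}\label{defect}
One has $\ \frac1d\dim_{\cM'}(W/W_D)>\beta-c(1+p)$.
\end{lemma}

\begin{proof}
Delete $D$ from the tree $H$. Let $K$ be one of the resulting components and $\Lambda$ its stabilizer in $H'$. Suppose that $\Lambda$ has $v$ orbits of vertices and $e_s\leq v$ orbits of $s$-edges in $K$, and put $q=\sum_{s\in S}(v-e_s)$. Then $\Omega(K)$ consists of $nv+q$ orbits.

Let $\cP_K$ be the set of components of $Y\setminus K$. The space $Z_{|\Omega(K)}$ is the cycle space of the connected graph obtained by collapsing each of them to a point. The quotient of the finite chains on $\Omega(K)$ by this space is thus $I(K\sqcup\cP_K)\cong\CI\Lambda^v\oplus I(\cP_K)$. Hence
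\[
\dim_\Lambda\overline{Z_{|\Omega(K)}}=(n-1)v+q-\rk_\Lambda I(\cP_K).
\]
No translate of $A$ lies in the tree $K$. By \eqref{count} and \eqref{dense}, the sum in Theorem \ref{unc} is at most
\[
\sum_s(2v-e_s)E_s-vV=v(b-1)+\sum_s(v-e_s)E_s<b\big(v+(1+c)q\big).
\]
Therefore $\rk_\Lambda I(\cP_K)>\beta v-cq$. Over the $H'$-orbits of components, the numbers $v$ add up to $d$ and the numbers $q$ to $d+pd$. So
\[
\rk_{H'}\bigoplus_KI(\cP_K)>d\big(\beta-c(1+p)\big).
\]

Each $P\in\cP$ lies in one element of each $\cP_K$. This defines a map $I(\cP)\to\bigoplus_KI(\cP_K)$, because a path from $P$ to $P'$ meets only finitely many $K$. The map kills $P-P'$ if both hulls contain an edge $e\in D$: for any $K$, both $P$ and $P'$ have feet in the half-tree of $e$ that misses $K$. In view of \eqref{MN}, it remains to show that the map is onto.

Given $O\in\cP_K$, choose an edge from $K$ to $O$. If it is an $r$-edge, let $P_O\in\cP$ be the component it enters. If it lies in $D$, let $P_O$ be a component whose hull contains it. In both cases $P_O\subset O$ and the hull of $P_O$ meets $K$. So for $K'\neq K$, the component $P_O$ has a foot in the part of $H\setminus K'$ that contains $K$. Thus $P_O-P_{O'}$ is sent to $O-O'$ in $I(\cP_K)$ and to zero in every other summand.
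\end{proof}

\begin{lemma}\label{axes}
One has $\dim_\cM W=\beta$, and each $H_P$ is infinite cyclic. Call the axis of $H_P$ in the tree $H$ the \emph{axis of $P$}. If $P$ and $P'$ have the same axis, then $P-P'=0$ in $W$. If $P_0,P_1,P_2$ have three distinct axes, then $P_1-P_0$ and $P_2-P_0$ are linearly independent over $\CI$ in $W$.
\end{lemma}

\begin{proof}
Lemma \ref{defect} with $H'=H$ and $D=\emptyset$ gives $\dim_\cM W\geq\beta$. Consider the natural map
\[
\cM^{\beta+1}\cong\cM\otimes I(H)\longrightarrow\cM\otimes I(H\sqcup\cP)\cong\cM\oplus W.
\]
For $a\in H_P$ we have $(1-a)(P-1)=a-1$ in $I(H\sqcup\cP)$. As $H_P\neq1$, the map is onto. Hence it is an isomorphism and $\dim_\cM W=\beta$.

The boundary map identifies $I(H)$ with the finite chains of the tree, and so $\cM\otimes I(H)$ with a space of infinite chains. If $a\in H_P$ and $a>1$, then $P-1$ corresponds to
\[
(1-a)^{-1}[1,a]=\sum_{i\geq0}a^i[1,a],
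\]
which is the geodesic ray from $1$ to the attracting end of $a$. So all positive elements of $H_P$ have the same attracting end, and $H_P$ is cyclic. This end depends only on the axis. Distinct axes have no common end, and rays from $1$ to distinct ends are linearly independent.
\end{proof}

From now on, an \emph{axis} means the axis of some $P$. If $\mathcal A$ is the set of axes, Lemma \ref{axes} and \eqref{MN} give
\begin{equation}\label{rankaxes}
\rk_HI(\mathcal A)=\beta .
\end{equation}

\begin{lemma}\label{plane}
Each edge of $H$ lies on exactly two axes, and the feet of each $P$ lie on its axis. Gluing a half-plane to $H$ along each axis produces a plane.
\end{lemma}

\begin{proof}
The hull of $P$ contains its axis and is cocompact under $H_P$. So each edge lies in finitely many hulls. We claim that $H$ cannot be divided into two infinite sets, joined by finitely many edges, in such a way that each axis has its two ends in the same set. Otherwise, add each $P$ to the set containing the ends of its axis. Only finitely many $P$ have feet in the other set, and each has finitely many such feet. So $Y$ would have more than one end.

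An edge $e$ lying on no axis would give such a division. So would an edge $e$ lying on just one axis: take $a\neq1$ in $H$ preserving that axis, and separate the part of the tree between $e$ and $ae$ from the rest. Hence each edge lies on at least two axes. Next, the \emph{link} of a vertex has the edges at that vertex as its vertices, and the axes through that vertex as its edges. It is connected, since a partition of it would again give a forbidden division.

Let $W_s$ be the space $W_D$ for $H'=H$ and $D$ the set of $s$-edges. Any two axes are joined by a sequence of axes in which consecutive ones share an edge, so $W=\sum_{s\neq r}W_s$. Lemma \ref{defect} gives $\dim_\cM W_s<2c$, that is, $\dim_\cM W_s\leq1$.

Suppose that an $s$-edge $e$ lies in the hulls of $P_0,P_1,P_2$ with three distinct axes. By Lemma \ref{axes}, $w=P_1-P_0$ spans $W_s$, and $P_2-P_0=aw$ with $a\in\cM\setminus\CI$. Let $a'$ be $a$ minus its constant term, and let $g\neq1$ be the least element of the support of $a'$. Free groups are residually finite $2$-groups, so $g$ has even order modulo some normal subgroup $H'$ of finite index $d$. There is then a union $U$ of cosets of $H'$ with $H=U\sqcup Ug$.

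Let $\cM_U$ be the $\cM'$-span of $U$, which consists of the series supported on $U$. The support of a non-zero element of $\cM_Ua'$ has its least element in $Ug$. Hence $\cM_U\cap\cM_Ua'=0$, and $\cM=\cM_U\oplus\cM_Ua'$ by comparing dimensions over $\cM'$. It follows that $W_{Ue}\supset\cM w=W_s$.

Choose $\beta-1$ generators $t$ whose lines $W_t$ span $W$ together with $W_s$. Let $D$ consist of $Ue$ and of all edges of $H$ carrying these labels. Then $W_D=W$ and $p=\beta-\frac12$. Lemma \ref{defect} now gives $0>\beta-c(\beta+\frac12)=0$, a contradiction.

So the components whose hulls contain a given edge have at most two axes between them. As at least two axes pass through that edge, exactly two do, and every hull is equal to its axis. The links are connected and $2$-regular. The glued space is therefore a contractible surface without boundary, that is, a plane.
\end{proof}

\subsection{Construction of the surface}
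By translation, every left coset $\cH$ of every $H_r$ has its axes and its plane. We now compare these structures for different $r$.

Let $s\neq r$, and let $\ell\subset\cH$ be a coset of $\langle s\rangle$. This line cuts the plane of $\cH$ into two sides. Each \emph{branch} (component of $\cH\setminus\ell$) lies on one side. We place each component of $Y\setminus\cH$ on the side of the half-plane glued along its axis. By Lemma \ref{plane}, this divides $Y\setminus\ell$ into two non-empty parts with no edge between them.

\begin{lemma}\label{sides}
These two parts are the components of $Y\setminus\ell$. In particular they do not depend on $r$.
\end{lemma}

\begin{proof}
An axis that meets a branch has an end in it, so every component with this axis has a foot in the branch. Since each side of the plane is connected, a part that contains a branch is connected. If for some $r\neq s$ both parts contain branches, then $Y\setminus\ell$ has two components. Otherwise, for each $r\neq s$, all the edges leaving $\ell$ with label other than $r$ lead to a single component. As there are at least two choices of $r$, there are again at most two components.
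\end{proof}

For an $r$-edge $f$ and a coset $\cH$ of $H_r$, let $\alpha_\cH(f)$ be the axis of the unique component of $Y\setminus\cH$ that contains an endpoint of $f$. Say that two $r$-edges are in the same \emph{$r$-class} if all the maps $\alpha_\cH$ agree on them. Note that $\alpha_{\cH'}$ is constant on the $r$-edges incident to $\cH$ whenever $\cH'\neq\cH$. So the $r$-edges $f$ incident to $\cH$ with $\alpha_\cH(f)=\alpha$ all lie in one class, which we denote by $B(\alpha)$.

\begin{lemma}\label{face}
There is a simple cycle $\gamma$ in $Y$ such that, for every $r\in S$, all the $r$-edges of $\gamma$ lie in a single $r$-class $B_r$.
\end{lemma}

\begin{proof}
Collapse each coset of $H_r$ to a point. The resulting graph has no loops, and restriction to the $r$-edges identifies $Z$ with its cycle space. A simple cycle of this graph stays connected when a vertex is removed, so its edges lie in one class. Hence $Z=\bigoplus_BZ_B$, where $Z_B$ consists of the cycles whose $r$-edges lie in the class $B$. Let $\pi^r_B$ be the corresponding projections. We claim that they commute for different $r$.

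Let $e=(g,gs)$ be an $s$-edge, $\ell=g\langle s\rangle$, and $O$ a component of $Y\setminus\ell$. For $z\in Z$, let $\lambda_{e,O}(z)$ be the sum of $z$ over the edges from $\{gs^i\,;\,i\geq1\}$ to $O$. For the two components $O$ and $O'$ we have
\begin{equation}\label{flux}
\lambda_{e,O}(z)+\lambda_{e,O'}(z)=z(e).
\end{equation}
So, for a fixed $s$, these functionals separate the points of $Z$.

Let $r\neq s$, $\cH=gH_r$ and $z\in Z_B$, and suppose that $\lambda_{e,O}(z)\neq0$. Then the support of $z$ meets the tree $\cH$, so it contains an $r$-edge incident to $\cH$. Thus $B=B(\alpha)$ for an axis $\alpha$ of $\cH$. All the $r$-edges of $z$ incident to $\cH$ start on $\alpha$, so the restriction of $z$ to $\cH$ is supported on $\alpha$. Consequently all the edges of $z$ leaving $\ell$ go to the side of the half-plane of $\alpha$. This side must be $O$, and then $e\subset\alpha$ by \eqref{flux}. But only one half-plane containing $e$ lies on the side $O$. So $B$ is a class $B^r(e,O)$ determined by $r$, $e$ and $O$, and
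\[
\lambda_{e,O}\circ\pi^r_B=\mathbf 1_{B=B^r(e,O)}\,\lambda_{e,O}.
\]
Given $r$ and $r'$, choose $s$ different from both, which is possible as $n\geq3$. The last identity shows that $\pi^r_B$ and $\pi^{r'}_{B'}$ commute.

Applying suitable projections in turn to a non-zero cycle, we get a non-zero element of $\bigcap_rZ_{B_r}$ for some classes $B_r$. Any simple cycle in its support will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $\Sigma$ be the complex obtained from $Y$ by attaching a disc along $g\gamma$ for each $g\in\G$. By Lemma \ref{theta} and the absence of cut vertices, the restrictions of the cycles $g\gamma$ to the edges at a vertex span all the vectors of sum zero. So the vertex links of $\Sigma$ are connected. It follows that $\G$ is generated by the elements $g$ such that $\gamma$ and $g\gamma$ share an edge. If that edge has label $r$, then $g$ lies in the stabilizer $Q_r$ of $B_r$. Thus the groups $Q_r$ generate $\G$.

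We claim that $\bigcap_rQ_r=1$ (compare \cite{PT}). The module $\cN\G\otimes_{\CI\G}I(\G)$ has dimension $n-\e=\beta+1$. For a subgroup $Q$, let $N_Q$ be its submodule generated by $I(Q)$, so that
\[
\dim N_Q=\beta+1-\rk_\G I(\G/Q).
\]
The set of $r$-classes is $\G/Q_r$. Writing $\mathcal A_\cH$ for the set of axes of $\cH$, we have an equivariant map
\[
I(\G/Q_r)\to\bigoplus_{\cH\in\G/H_r}I(\mathcal A_\cH),\qquad B-B'\mapsto\big(\alpha_\cH(B)-\alpha_\cH(B')\big)_\cH .
\]
It is well defined because a path meets only finitely many cosets. It is onto, as one sees from the elements $B(\alpha)-B(\alpha')$ with $\alpha,\alpha'\in\mathcal A_\cH$. By \eqref{rankaxes}, $\dim N_{Q_r}\leq1$. Suppose that $g\neq1$ lies in every $Q_r$. The submodule $N_{\langle g\rangle}$ maps onto $\cN\G(g-1)$, so it has dimension $1$, and each $N_{Q_r}$ has dimension zero modulo it. As the $N_{Q_r}$ span the whole module, we get $\beta+1=1$. This contradiction proves the claim.

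Suppose now that $\gamma$ has three $s$-edges. By \eqref{flux}, each of them belongs to a pair $(e,O)$ with $\lambda_{e,O}(\gamma)\neq0$, and for such a pair $B^r(e,O)=B_r$ for all $r\neq s$. There are only two $\G$-orbits of pairs, so some $g\neq1$ carries one of these three pairs to another. Then $g\in Q_r$ for $r\neq s$. Also $g\in Q_s$, because both edges lie in $B_s$. This contradicts the claim.

Every generator $s$ occurs in $\gamma$, and it cannot occur just once since $s\notin H_s$. So it occurs exactly twice. Hence $\Sigma$ is a surface, on which $\G$ acts freely. The quotient is a closed surface with one vertex, $n$ edges and one face, so its Euler characteristic is $-\beta$.

It remains to see that $\Sigma$ is simply connected. A two-sided simple closed curve transverse to $Y$ defines, by intersection, a finitely supported chain orthogonal to all the $g\gamma$. By Lemma \ref{theta} this chain is orthogonal to $Z$, so the curve separates $\Sigma$. Thus $\Sigma$ has no handle. It has no M\"obius band either, since two disjoint translates of one would give a non-separating two-sided curve. So $\Sigma$ is a planar surface with one end, hence a plane \cite{Rich}.
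\end{proof}

\section{Some consequences of the optimal inequality}\label{consequences}

\subsection{Sharpness}
The graph of the hyperbolic tiling by regular $f$-gons, with $d$ of them at each vertex, has isoperimetric constant
\[
(d-2)\sqrt{1-\frac4{(d-2)(f-2)}},
\]
by H\"aggstr\"om, Jonasson and Lyons \cite{HJL} and Higuchi and Shirai \cite{HS}.

\begin{example}\label{tilings}
Let $n\geq3$ and $p\geq1$, and let $w$ be $a_1^2\cdots a_n^2$ or, for even $n$, $[a_1,a_2]\cdots[a_{n-1},a_n]$. The Cayley graph of $\G=\langle a_1,\dots,a_n\mid w^p\rangle$ is the tiling with $d=2n$ and $f=2np$, and $\beta=-\chi(\G)=n-1-1/p$. The group has a subgroup of order $p$, all its finite subgroups have order dividing $p$, and it satisfies the strong Atiyah conjecture over $\CI$ \cite{JL}. So $\theta=1/p$. The constant above equals
\[
2\sqrt{n(n-1)\beta/(\beta+1)}=2\Phi(\beta,\theta).
\]
Thus Theorem \ref{main} is an equality for all these groups. For $p=1$ they are the fundamental groups of the closed hyperbolic surfaces, which gives the converse of Theorem \ref{rigid}. As $p\to\infty$ we have $h(\G)-2\beta\to0$.
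\end{example}

\subsection{Free products}
By Grushko's theorem, a finitely generated group can be written as $\G_0*F_k$, where $F_k$ is free of rank $k\geq0$ and $\G_0$ has no infinite cyclic free factor. Both $k$ and the isomorphism type of $\G_0$ are unique. If $\G_0$ is infinite, then $\beta_1(\G_0*F_k)=\beta_1(\G_0)+k$.

\begin{theorem}\label{products}
Let $\G=\G_0*F_k$ be as above, with $\G_0\neq1$ and without analytic zero divisors. Put $\beta_0=\beta_1(\G_0)$. Then
\[
h(\G)\geq2k+2\sqrt{\beta_0(\beta_0+2)}.
\]
Equality holds if and only if $h(\G_0)=0$ or $\G_0$ is the fundamental group of a closed hyperbolic surface.
\end{theorem}

\begin{proof}
Given $S$, let $S'$ be the set of generators whose edges are not bridges, and $\G'=\langle S'\rangle$. Every simple cycle consists of $S'$-edges. So $\G$ is the free product of $\G'$ and the free group on $S\setminus S'$, and $\G'\cong\G_0*F_{k'}$ with $k'=k-\abs{S\setminus S'}$. If $A$ meets $j$ cosets of $\G'$, in the sets $A_1,\dots,A_j$, then it contains at most $j-1$ bridges. Hence
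\[
y(A)\geq k-k'+\min_iy'(A_i),
\]
where $y'$ is computed in the Cayley graph $Y'$ of $(\G',S')$. This graph has no bridge. We now bound $y'$ on its finite connected sets, and let $n$ and $\e\geq1$ refer to $Y'$.

Suppose first that $k'\geq1$, and put $m=\beta_0+1$, so that $n=m+k'+\e$. We claim that
\begin{equation}\label{gap}
y'\geq k'+m-\frac1{2m}>k'+\sqrt{\beta_0(\beta_0+2)}.
\end{equation}
If $\e\geq2$ this follows from Corollary \ref{many}. If $\e<2$, every cycle involves every generator, so $\G'$ is transitive on the $2$-connected blocks of $Y'$. Let $t$ be the number of blocks at a vertex. The quotient of the tree of blocks and vertices by $\G'$ has two vertices and $t$ edges, with trivial edge groups. So $F_{t-1}$ is a free factor of $\G'$, and $t\leq k'+1\leq2k'$. The restriction of the cycle space to the edges at one vertex thus has dimension $2n-t\geq2m+2\e$. If $b>0$, Theorem \ref{unc} and \eqref{count} with $K=\{1\}$ give
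\[
(2m+2\e)\,b\leq\e(2E-V)\leq\e(V+2b).
\]
So $b/V\leq\e/2m$ in any case, and \eqref{gap} follows from $y'=n-1-b/V$.

Suppose next that $k'=0$. If $\e<2$, then $\G'$ is one-ended. Otherwise, by Stallings's theorem, it would be a free product $\G_1*\G_2$ of two non-free groups. By Lemma \ref{theta}, $\G_i$ needs at least $\beta_1(\G_i)+2$ generators, so Grushko's theorem would give $n\geq\beta_1(\G_1)+\beta_1(\G_2)+4=\beta_0+3$. Therefore $y'\geq\sqrt{\beta_0(\beta_0+2)}$, by Theorem \ref{main} if $\e<2$ and by Corollary \ref{many} if $\e\geq2$. This proves the inequality.

If equality holds, then by \eqref{gap} the infimum of $y$ over the Cayley graphs of $\G_0$ is $\sqrt{\beta_0(\beta_0+2)}$. When $\beta_0>0$, Corollary \ref{many} shows that it is approached with $\e<2$. So $\G_0$ is one-ended and Theorem \ref{rigid} applies. When $\beta_0=0$ we get $h(\G_0)=0$, because $\abs{\del A}\geq2n\geq4$ implies $\abs{\del A}/\abs A\leq4y(A)$. The converse follows from the obvious bound $h(\G_0*F_k)\leq h(\G_0)+2k$ and Example \ref{tilings}.
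\end{proof}

\begin{corollary}
Let $\G$ be an infinite finitely generated group without analytic zero divisors. Then $h(\G)=2\beta_1(\G)$ if and only if $\G\cong\Lambda*F_k$ for some $k\geq0$ and some infinite group $\Lambda$ with $h(\Lambda)=0$.
\end{corollary}

\begin{proof}
For such a free product, $2k\leq2\beta_1(\G)\leq h(\G)\leq2k$. Conversely, suppose that $h(\G)=2\beta_1(\G)$. If $\G$ is free, take $\Lambda$ cyclic. Otherwise Theorem \ref{products} forces $\beta_0=0$, and then $h(\G_0)=0$.
\end{proof}

\begin{remark}\label{open}
Two cases are left open. First, we have not proved \eqref{sharp} for all torsion-free one-ended groups. It would imply $\beta_1\leq\sqrt2-1$ for every such group on two generators, and we do not know even this without an assumption on zero divisors. Second, for one-ended groups with $\beta<1$ and $\theta<1$, we obtain in place of \eqref{general} only the bound $h(\G)\geq2\beta(1+\theta/(\beta+1))$ given by Theorem \ref{weak}.
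\end{remark}

\end{document}
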